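# Totally positive Hardy kernel matrices: spectral type and a sharp eigenvalue count

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

Every Hardy kernel can be written as
$$k(x,y)=(xy)^{-1/2}h(\log(x/y)),$$
with $h$ real, even and integrable. We always assume that $h$ is continuous and not identically zero. The *symbol* is $\omega(t)=\int_{\mathbb R}h(x)e^{itx}dx$. For fixed $\nu>-1$ we study
$$K=\big(k(n+\nu,m+\nu)\big)_{n,m\ge1}\quad\text{on }\ell^2 .$$
The matrix $K_\alpha$ of Brevig, Perfekt and Pushnitski [BPP] is the case $\nu=0$, $h(x)=e^{-\alpha|x|}$.

### Previous results

This account of the literature is from memory.

- Theorem A of [BPP] states that $K_\alpha$ has absolutely continuous (a.c.) spectrum $[0,2/\alpha]$ of multiplicity one, no singular continuous spectrum, and finitely many eigenvalues, all simple and larger than $2/\alpha$. The proof needs $K^{-1}$ to be tridiagonal. By Theorem C of [BPP], this holds for no other Hardy kernel, up to scalar multiples.
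- Rosenblum [R1] and Štampach [St] diagonalised $K$ for the kernels $1/(x+y)$ and $1/\max(x,y)$, respectively, including shifts.
- Pushnitski [Pu] found the essential and a.c. spectra for a general class of Hardy kernels. As far as I know, neither that paper nor later work excludes singular continuous spectrum or embedded eigenvalues for a general class.
- For the number $N(K_\alpha)$ of eigenvalues, the argument of [BPP] gives $N(K_\alpha)\ge\alpha/4-1$, and Brevig's inequality [Br] gives $N(K_\alpha)=0$ for $\alpha\le3/2$. I know of no asymptotic formula or quantitative upper bound for large $\alpha$.

### New results

Call $k$ *totally positive* if $\det(k(x_i,y_j))\ge0$ whenever $x_1<\dots<x_r$ and $y_1<\dots<y_r$. Our main result is that all of Theorem A holds for every such kernel.

**Theorem 1.** *Let $k$ be a totally positive Hardy kernel and $\nu>-1$. Then $K$ is bounded, and:*

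1. *its a.c. spectrum is $[0,\omega(0)]$, with multiplicity one;*
2. *it has no singular continuous spectrum;*
3. *it has finitely many eigenvalues, all simple and strictly larger than $\omega(0)$.*

By Schoenberg's theorem [Sc], specialised to even functions, $k$ is totally positive if and only if
$$\omega(t)=\omega(0)e^{-\gamma t^2}\prod_j\Big(1+\frac{t^2}{a_j^2}\Big)^{-1},\tag{1}$$
where $\omega(0)>0$, $\gamma\ge0$, $a_j>0$ and $0<\gamma+\sum a_j^{-2}<\infty$. Theorem A is the case of a single factor, with $\gamma=\nu=0$. Theorem 1 also covers, for all $\beta,\delta>0$,
$$\frac{(xy)^{(\beta\delta-1)/2}}{(x^\beta+y^\beta)^\delta},\qquad \frac{\log(x/y)}{x-y},\qquad \frac{e^{-\beta\log^2(x/y)}}{\sqrt{xy}}.$$
Their symbols are $|\Gamma(\delta/2+it/\beta)|^2/(\beta\Gamma(\delta))$, $\pi^2/\cosh^2\pi t$ and a Gaussian, all of the form (1).

Without any positivity we prove the following.

**Theorem 2.** *Suppose that, for some $0<\eta\le1$,*
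$$|h(x)|\le Ce^{-\eta|x|},\qquad |h(x)-h(y)|\le C|x-y|^\eta.\tag{2}$$
*Then $K$ is bounded and has no singular continuous spectrum. Its nonzero eigenvalues have finite multiplicity and can accumulate only at $0$. Its a.c. spectrum is $[\inf\omega,\sup\omega]$, with multiplicity $\#\{t>0:\omega(t)=\lambda\}$ at almost every $\lambda$.*

The last sentence overlaps with [Pu], and I do not claim it as new.

Condition (2) alone does not exclude embedded eigenvalues. Take $\nu=0$ and an even Lipschitz $h\ge0$ that equals $1$ on $[-0.6,0.6]$ and vanishes for $|x|\ge\log2$. Then $Ke_1=e_1$, while $\omega(0)>1$.

Finally, for the original family we replace "finitely many" by a count. Let $s_*$ be the positive root of $s\tanh(s/2)=2$, and put
$$D(s)=\cosh s-\frac s2\sinh s,\qquad \varkappa=\frac1{s_*}+\frac1\pi\int_0^{s_*}\frac{\arccos D(s)}{s^2}\,ds .$$

**Theorem 3.** *As $\alpha\to\infty$, $\;N(K_\alpha)=\varkappa\alpha+O(1)$.*

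Since $N(K_\alpha)$ is an integer, the order of the remainder is optimal. Numerically $\varkappa\approx0.663$; this value is not used below.

The idea of comparing $K$ with a Wiener–Hopf operator is from [Pu]. Continuation of weighted resolvents and discrete WKB are standard methods, and the exterior power argument is due to Gantmacher and Krein. The main new step is the exclusion of embedded eigenvalues in Lemmas 6–8.

## 2. Quoted results

Let $W(a)$ be the compression to $L^2=L^2(\mathbb R_+)$ of the Fourier multiplier $a$, with the convention $\hat f(t)=\int f(x)e^{itx}dx$. Write $\dot{\mathbb R}=\mathbb R\cup\{\infty\}$.

**(T1)** [BS] If $a_+$ and $a_-$ are bounded and holomorphic in the upper and lower half-plane respectively, then $W(a_-ba_+)=W(a_-)W(b)W(a_+)$. If $a\in C(\dot{\mathbb R})$ has no zeros, then $W(a)$ is Fredholm, with index equal to minus the winding number of $a$. It is invertible if that number is zero.

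**(T2)** (Ismagilov, Rosenblum; [R2].) For real nonconstant $a\in C(\dot{\mathbb R})$, the operator $W(a)$ is purely a.c., with spectrum $[\min a,\max a]$. For almost every $\lambda$ such that $\{a<\lambda\}$ consists of finitely many proper arcs with disjoint closures, the multiplicity is the number of arcs.

**(T3)** (Analytic Fredholm theorem; [GGK, §XI.8].) Let $A(\zeta)$ be a holomorphic family of compact operators on a disc, with $I+A(\zeta)$ invertible at some point. Then $(I+A(\zeta))^{-1}$ is meromorphic, and its principal parts have finite rank coefficients.

**(T4)** (Kato, Lavine; [RS, Theorems XIII.30–31].) Let $H,W,E,G$ be bounded and self-adjoint, with $H-W=EGE$, and let $\Delta$ be a bounded open interval. Suppose $E(H-z)^{-1}E$ and $E(W-z)^{-1}E$ are uniformly bounded for $\operatorname{Re}z\in\Delta$, $\operatorname{Im}z>0$. Then the parts of $H$ and $W$ in $\Delta$ are unitarily equivalent.

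**(T5)** (Schoenberg; [Pi, Ch. 3].) If all minors of a finite matrix $A$ are nonnegative, then $Ac$ has at most as many sign changes as the real vector $c$. Zeros are always discarded when counting sign changes.

**(T6)** (Gantmacher, Krein; [Pi, Ch. 5].) An invertible finite matrix with positive entries and nonnegative minors has a power all of whose minors are positive.

## 3. Proof of Theorem 2

### Reduction to a Wiener–Hopf operator

Put $w_n=1/(n+\nu)$, and divide $[0,\infty)$ into consecutive intervals $I_1,I_2,\dots$ of lengths $w_1,w_2,\dots$. For a constant $c_\nu$ we have $w_1+\dots+w_n=\log(n+\nu)+c_\nu+O(1/n)$. Set $x_n=\log(n+\nu)+c_\nu$. Then
$$K_{nm}=\sqrt{w_nw_m}\,h(x_n-x_m),\qquad |x-x_n|\le Ce^{-x}\quad(x\in I_n).\tag{3}$$

Let $H$ be the integral operator whose kernel equals $h(x_n-x_m)$ on $I_n\times I_m$. Let $W=W(\omega)$, which has kernel $h(x-y)$, and let $V=H-W$. By (2) and (3),
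$$\begin{aligned}|H(x,y)|&\le Ce^{-\eta|x-y|},\\ |V(x,y)|&\le C\min\big(e^{-\eta\min(x,y)},e^{-\eta|x-y|}\big)\le Ce^{-\eta(x+y)/3}.\end{aligned}\tag{4}$$
Thus $H$ is bounded. Its matrix in the orthonormal system $w_n^{-1/2}1_{I_n}$ is $K$, and it vanishes on the orthogonal complement of that system. So $H\cong K\oplus0$.

Fix $0<\varepsilon<\eta/3$, and let $E$ be multiplication by $e^{-\varepsilon x}$. By (4), $V=EGE$ with $G$ self-adjoint and Hilbert–Schmidt. Put $X_\pm=\{f:e^{\pm\varepsilon x}f\in L^2\}$, so that $X_+\subset L^2\subset X_-$.

**Lemma 4.** *For each real $\lambda\ne0$ there are $M\in\mathbb N$ and $\rho>0$ such that*
$$R_0(\zeta)=E(W-z)^{-1}E,\qquad z=\lambda+\zeta^M,$$
*extends holomorphically from $\Sigma=\{0<|\zeta|<\rho,\ 0<\arg\zeta<\pi/M\}$ to the disc $|\zeta|<\rho$.*

*Proof.* The symbol is holomorphic for $|\operatorname{Im}t|<\eta$ and tends to zero at infinity, uniformly in smaller strips. So $\omega-\lambda$ has finitely many real zeros $t_l$, of orders $m_l$. Near $t_l$ write $\omega-\lambda=\chi_l^{m_l}$, with $\chi_l$ biholomorphic.

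Put $M=\prod m_l$, an empty product being $1$. The zeros of $\omega-z$ near $t_l$ are $\chi_l^{-1}(\xi\zeta^{M/m_l})$, where $\xi^{m_l}=1$. List all these zeros as $\tau_j(\zeta)$. For small $\rho$ they are holomorphic in the disc and satisfy $|\operatorname{Im}\tau_j|<\varepsilon$.

On $\Sigma$ we have $\operatorname{Im}z>0$, so no $\tau_j$ is real there. Call $j$ *upper* or *lower* according to the half-plane containing $\tau_j(\Sigma)$. For all $|\zeta|<\rho$ define
$$g_+(t)=\prod_{j\text{ lower}}\frac{t-\tau_j}{t+i},\qquad g_-(t)=\prod_{j\text{ upper}}\frac{t-\tau_j}{t-i},\qquad b_\zeta=\frac{\omega-z}{g_-g_+}.$$
Near $t_l$, the function $\omega(t)-z$ is the product of $\chi_l(t)-\chi_l(\tau_j)$ over the nearby zeros. The quotient $(\chi_l(t)-\chi_l(\tau))/(t-\tau)$ is holomorphic and nonzero near $(t_l,t_l)$. Also $b_\zeta(\infty)=-z$. Hence, for small $\rho$, $b_\zeta$ is a holomorphic family of zero-free functions in $C(\dot{\mathbb R})$.

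For $\zeta\in\Sigma$, each of $\omega-z$, $g_+$, $g_-$ has winding number zero. By continuity, $b_\zeta$ has winding number zero throughout the disc. By (T1), $W(b_\zeta)^{-1}$ is holomorphic in the disc, and on $\Sigma$
$$(W-z)^{-1}=W(1/g_+)\,W(b_\zeta)^{-1}\,W(1/g_-).\tag{5}$$
The left and right factors are, respectively, products of the operators
$$f\mapsto f-i(\tau_j+i)\int_0^xe^{-i\tau_j(x-y)}f(y)\,dy,\qquad f\mapsto f+i(\tau_j-i)\int_x^\infty e^{-i\tau_j(x-y)}f(y)\,dy.$$
By Young's inequality, for $|\operatorname{Im}\tau_j|<\varepsilon$ the first is a holomorphic family of bounded operators on $X_-$, and the second is such a family on $X_+$. So (5) extends holomorphically to the disc as an operator $X_+\to X_-$. ∎

### Conclusion of the proof

For $\zeta\in\Sigma$ put $R(\zeta)=E(H-z)^{-1}E$. The resolvent identity gives
$$(I+R_0G)R=R_0,\qquad (I+R_0G)(I-RG)=I.$$
As $R_0G$ is compact, $I+R_0G$ is invertible on $\Sigma$. By (T3), $R$ extends meromorphically to the disc, with finite rank principal parts. After shrinking $\rho$, its only possible pole is $0$.

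Let $Z$ consist of $0$ and the real points near which $E(H-z)^{-1}E$ is unbounded in the upper half-plane. The map $\zeta\mapsto z$ takes $\Sigma$ onto an upper half-disc centred at $\lambda$. So every real $\lambda\neq0$ has a punctured neighbourhood disjoint from $Z$. Thus $Z$ is closed and countable, and can accumulate only at $0$.

By (T4), $H$ and $W$ are unitarily equivalent on each bounded open interval whose closure misses $Z$. By (T2), all eigenvalues of $H$ therefore lie in $Z$. Countably many disjoint intervals of this kind cover $\mathbb R$ up to a countable set, so the continuous part of $H$ is unitarily equivalent to $W$. Now (T2) and the evenness of $\omega$ give all the claims about the continuous spectrum.

Finally, let $P$ be the eigenprojection of $H$ at $\lambda\ne0$. By the spectral theorem, $-\zeta^MR(\zeta)\to EPE$ strongly as $\zeta\to0$ with $\arg\zeta=\pi/(2M)$. So $-EPE$ is a coefficient of the principal part of $R$ and has finite rank. Since $EPE=(EP)(EP)^*$ and $E$ is injective, $P$ has finite rank. ∎

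## 4. Proof of Theorem 1

Throughout this section $\omega$ has the form (1). In particular $\omega>0$, and
$$\frac{\omega'(t)}{\omega(t)}=-2t\Big(\gamma+\sum_j\frac1{a_j^2+t^2}\Big).\tag{6}$$

**Lemma 5.** *Condition (2) holds for some $\eta$. The restriction of $h$ to $(0,\infty)$ extends holomorphically to $S=\{|\operatorname{Im}z|<\frac12\operatorname{Re}z\}$, with $|h(z)|\le Ce^{-\eta\operatorname{Re}z}$. Unless $h$ is a multiple of some $e^{-a|x|}$, we also have $h\in C^2(\mathbb R)$ and $|h'(x)|+|h''(x)|\le Ce^{-\eta|x|}$.*

*Proof.* Choose $0<\eta\le1/2$ smaller than every $a_j$. Then $\omega$ is holomorphic on the region $t=r+is$, $0\le s\le\eta+|r|/2$. For large $|r|$ we have $\operatorname{Re}t^2\ge r^2/2$ there, so
$$|\omega(t)|\le\omega(r/\sqrt2)=O(r^{-2}).$$
This improves to $O(r^{-4})$ unless $\gamma=0$ and (1) has exactly one factor.

Fourier inversion shows that $h$ is bounded and Hölder continuous of order $1/2$, and that it is $C^2$ outside the exceptional case. Let $\Gamma$ be the upper boundary of the region. By Cauchy's theorem,
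$$h(x)=\frac1{2\pi}\int_\Gamma\omega(t)e^{itx}dt\qquad(x>0).$$
For $t\in\Gamma$ and $z\in S$ we have $|e^{itz}|\le e^{-\eta\operatorname{Re}z}$. This gives the extension and its bound. Differentiating under the integral gives the derivative bounds. ∎

Theorem 2 and (6) now prove assertions 1 and 2. They also show that the eigenvalues above $\omega(0)$ have finite total multiplicity. It remains to exclude all other eigenvalues and to prove simplicity.

### No eigenvalues in $(-\infty,0]$

For finitely supported $c$,
$$\langle Kc,c\rangle=\frac1{2\pi}\int\Big|\sum_n\sqrt{w_n}\,c_ne^{itx_n}\Big|^2\omega(t)\,dt,$$
so $K\ge0$. Let $\phi$ be a Schwartz function with compactly supported Fourier transform. Since $\omega>0$, Cauchy–Schwarz gives
$$\Big|\sum_n\sqrt{w_n}\,c_n\phi(x_n)\Big|^2\le C_\phi\langle Kc,c\rangle .$$
Because $\sum w_n(1+|x_n|)^{-2}<\infty$, this extends to all $c\in\ell^2$, and $\sum\sqrt{w_n}c_n\delta_{x_n}$ is a tempered distribution. If $Kc=0$, that distribution vanishes on a dense subspace of the Schwartz space. Hence $c=0$.

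### No eigenvalues in $(0,\omega(0)]$

Fix $\lambda=\omega(\tau)$ with $\tau\ge0$. Let $\mathcal P$ be the two-dimensional space of solutions of $p''+\tau^2p=0$. Since $h$ is even, $h*p=\lambda p$ for all $p\in\mathcal P$.

For real $p\in\mathcal P$, a *solution of type $p$* is a function $f:\mathbb R\to\mathbb R$ such that $f(x_n)-p(x_n)\to0$ and
$$\lambda f(x)=\sum_{n\ge1}w_nh(x-x_n)f(x_n)\qquad\text{for all }x\in\mathbb R.\tag{7}$$
The series converges locally uniformly, so $f$ is continuous. We shall compare solutions on the half-line $x<x_1$, which contains none of the points $x_n$.

**Lemma 6.** *There is a solution of some type $p\ne0$. If $\lambda$ is an eigenvalue of $K$, there is also a nonzero solution of type $0$.*

*Proof.* By (6), $\omega-\lambda$ has exactly two real zeros, counted with multiplicity. Choose $\varepsilon<\eta/3$ so small that it has no other zeros in $|\operatorname{Im}t|\le\varepsilon$. By the argument principle, its winding number along $\mathbb R-i\varepsilon$ exceeds that along $\mathbb R+i\varepsilon$ by $2$. By complex conjugation these numbers are opposite, so the first is $1$. Since
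$$E^{-1}(H-\lambda)E=W\big(\omega(\cdot-i\varepsilon)-\lambda\big)+GE^2,$$
(T1) shows that $H-\lambda$ is Fredholm of index $-1$ on $X_+$.

Let $H$ act on $\mathcal P$ through its integral kernel. For $p\in\mathcal P$ and $x>0$,
$$(H-\lambda)p(x)=Vp(x)-\int_{-\infty}^0h(x-y)p(y)\,dy=O(e^{-\eta x/3}).\tag{8}$$
So $H-\lambda$ extends to an operator $T:X_+\oplus\mathcal P\to X_+$, which has index $-1+2=1$.

Let $\mathcal N=X_+\cap\ker T$. By (4), symmetry and Fubini's theorem, the range of $T$ is orthogonal in $L^2$ to $\mathcal N$. Its codimension is thus at least $\dim\mathcal N$, whence $\dim\ker T\ge\dim\mathcal N+1$. Therefore $Hg=\lambda g$ for some $g=p+v$ with $0\ne p\in\mathcal P$ and $v\in L^2$. Taking the real or imaginary part, we may assume $g$ is real. A real eigenvector of $K$ gives a nonzero $g$ of the same form, with $p=0$.

In either case $g=\lambda^{-1}Hg$ equals a constant $g_n$ on each $I_n$. By (4) and (8), $\lambda v=Hv+(H-\lambda)p$ tends to zero at infinity. As $p'$ is bounded, $g_n-p(x_n)\to0$. The function
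$$f(x)=\lambda^{-1}\sum_n w_nh(x-x_n)g_n$$
satisfies $f(x_n)=g_n$, so it is the required solution. ∎

**Lemma 7.** *A solution that vanishes on $(-\infty,x_1)$ vanishes identically.*

*Proof.* Suppose $f=0$ on $(-\infty,x_m)$. By continuity $f(x_1)=\dots=f(x_m)=0$, so
$$\lambda f(x)=\sum_{n>m}w_nh(x_n-x)f(x_n).$$
By Lemma 5, this series converges uniformly for complex $x\in x_{m+1}-S$. Hence $f$ is real analytic on $(-\infty,x_{m+1})$, and so vanishes there. Induction on $m$ finishes the proof. ∎

**Lemma 8.** *A solution of type $p\ne0$ cannot take both signs on $(-\infty,x_1)$.*

*Proof.* If $h$ is a multiple of $e^{-a|x|}$, then (7) makes $f$ a multiple of $e^{ax}$ on this half-line, and we are done. Otherwise the derivative bounds of Lemma 5 apply. Suppose that $f$ takes both signs on $(-\infty,x_1)$.

*Case $\tau=0$.* Here $p$ is affine and nonzero, so the sequence $f(x_n)$ has a finite number $q$ of sign changes. Adding a suitable point to the left of $x_1$, we find $q+2$ points at which $f$ strictly alternates in sign. A sufficiently long partial sum of (7) alternates at the same points. Its coefficients have at most $q$ sign changes, which contradicts (T5).

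*Case $\tau>0$.* There are now infinitely many sign changes, and we reduce to a finite count by reflection. Normalise so that $p(x)=\cos(\tau x+\theta)$.

*Step 1: Riemann sums.* Consider functions $\phi$ that are $C^1$ on each of $(-\infty,R)$ and $[R,\infty)$, with $|\phi(y)|+|\phi'(y)|\le Ce^{-\eta|y-R|}$ for a fixed $C$. Uniformly over such $\phi$,
$$\sum_nw_n\phi(x_n)f(x_n)-\int_{\mathbb R}\phi(y)p(y)\,dy\longrightarrow0\qquad(R\to\infty).\tag{9}$$
To see this, write the sum as $\int_0^\infty\phi(\tilde y)f(\tilde y)\,dy$, where $\tilde y=x_n$ for $y\in I_n$. The range $y<R/2$ contributes $O(e^{-\eta R/2})$ to both integrals. For $y\ge R/2$, both $\tilde y-y$ and $f(\tilde y)-p(y)$ are uniformly $o(1)$. So the integrands differ by $o(1)e^{-\eta|y-R|}$, except on an interval of length $o(1)$ about $R$, where they are bounded. This proves (9).

Apply (9) with $R=x$ to $\phi(y)=h(x-y)$ and to $\phi(y)=h'(x-y)$. We obtain
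$$f(x)=p(x)+o(1),\qquad f'(x)=p'(x)+o(1)\qquad(x\to+\infty).$$

*Step 2: counting.* Let $r_j=(j\pi-\theta)/\tau$ be the extremal points of $p$. By Step 1 there is $J$ with $r_J>x_1$ such that, for all $j\ge J$, we have $(-1)^jf(r_j)>1/2$ and $f$ has exactly one zero in $[r_j,r_{j+1}]$.

Let $q$ be the number of sign changes of $f$ on the finite set $\{x_n:x_n<r_J\}\cup\{r_J\}$. For $L>J$ put $R=r_L$ and $m=q+L-J$. Then:

- **(a)** The sequence $(f(x_n))_{x_n<R}$ has at most $m$ sign changes.
- **(b)** There are $m+2$ points, the largest being $R$, at which $f$ alternates in sign and $|f|\ge c$. Here $c>0$ is independent of $L$.

For (b), choose $q+1$ alternation points in the finite set above, ending at $r_J$. Precede them by a point of $(-\infty,x_1)$ where $f$ has the appropriate sign. These $q+2$ points do not depend on $L$. Then append $r_{J+1},\dots,r_L$.

*Step 3: reflection.* Define
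$$F_R(x)=\sum_{x_n<R}w_nf(x_n)\big[h(x-x_n)+h(x-(2R-x_n))\big].$$
Order these translates of $h$ by their centres. The coefficients form a finite sequence followed by its reversal, so by (a) they have at most $2m$ sign changes. By (T5), $F_R$ has at most $2m$ sign changes on any finite set.

For $x\le R$, equation (7) gives $F_R(x)-\lambda f(x)=\sum_nw_n\phi(x_n)f(x_n)$, where
$$\phi(y)=\begin{cases}h(x-2R+y),&y<R,\\-h(x-y),&y\ge R.\end{cases}$$
These functions satisfy the bounds of Step 1 uniformly in $x\le R$. Moreover $\int\phi p=0$, because $\phi$ is odd about $R$ and $p$ is even about $R$. By (9),
$$\sup_{x\le R}|F_R(x)-\lambda f(x)|\to0\qquad(L\to\infty).$$
So for large $L$, the function $F_R$ alternates at the $m+2$ points of (b). Since $F_R(2R-x)=F_R(x)$, it has at least $2m+2$ sign changes. This is a contradiction. ∎

Now suppose that $\lambda$ is an eigenvalue. Lemma 6 gives a solution $\psi$ of type $p\ne0$ and a nonzero solution $u$ of type $0$. Since $x_{n+1}-x_n\to0$, we have $p(x_n)\not\to0$, so $\psi$ and $u$ are linearly independent. By Lemma 7 they remain independent on $(-\infty,x_1)$.

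Hence some real combination $a\psi+bu$ takes the values $1$ and $-1$ at two points of that half-line. After a small change of $a$, we have $a\ne0$ and the two values still have opposite signs. This solution has type $ap\ne0$, contradicting Lemma 8.

### Simplicity

First, $h>0$ everywhere. Indeed $h\ge0$ and $h(0)>0$, and the $2\times2$ minors give $h(x)^2\ge h(x-y)h(x+y)$. So a zero of $h$ in $(0,\infty)$ would not be isolated, which is impossible by Lemma 5.

Let $\lambda_1\ge\dots\ge\lambda_N>\omega(0)$ be the eigenvalues, repeated according to multiplicity, and suppose $\lambda_j=\lambda_{j+1}$. The rest of the spectrum is $[0,\omega(0)]$. Hence the exterior power $\Lambda=\wedge^jK$ has norm $\lambda_1\cdots\lambda_j$, and this number is a multiple eigenvalue of $\Lambda$.

The entries of $\Lambda$ in the standard basis are the $j\times j$ minors of $K$, so they are nonnegative. Each finite section of $K$ is positive definite and satisfies the hypotheses of (T6). By the Cauchy–Binet formula, its $j$th exterior power is an irreducible matrix. These exterior powers are principal submatrices exhausting $\Lambda$, so $\Lambda$ is irreducible.

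If $v\ne0$ is a real eigenvector for $\|\Lambda\|$, then $|v|$ also maximises the quadratic form, so it is an eigenvector too. By irreducibility, $v$ has no zero entry. But a two-dimensional eigenspace contains a nonzero real vector with a zero entry. This contradiction completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 3

Put $d_n=\alpha\log(1+1/n)$ and $d_0=\infty$. By [BPP, Theorem C and §2.3], $J_\alpha=K_\alpha^{-1}$ is a self-adjoint tridiagonal operator for which the finitely supported sequences form a core. In our notation its entries are
$$(J_\alpha)_{nn}=\frac n2(\coth d_{n-1}+\coth d_n),\qquad (J_\alpha)_{n,n+1}=-\frac{\sqrt{n(n+1)}}{2\sinh d_n}.$$
The quadratic form of $2J_\alpha-\alpha$ at the real vector $(f_n/\sqrt n)$ is
$$Q(f)=\sum_n\Big(\coth d_{n-1}+\coth d_n-\frac\alpha n\Big)f_n^2-2\sum_n\frac{f_nf_{n+1}}{\sinh d_n}.$$

For an interval $I$ of integers, let $N(I)$ be the largest dimension of a space of finitely supported sequences on $I$ on which $Q$ is negative definite. By the variational principle, $N(K_\alpha)=N([1,\infty))$. If $I$ is cut into adjacent intervals $I'$ and $I''$, then
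$$|N(I)-N(I')-N(I'')|\le1,\tag{10}$$
because the coupled and decoupled forms agree on a subspace of codimension one.

Set
$$n_*=\alpha/s_*,\qquad A=\lceil n_*+L\alpha^{1/3}\rceil,\qquad B=\lfloor\alpha^2/L\rfloor .$$
Here $L\ge1$ is an absolute constant chosen in Step 3, and $\alpha$ is sufficiently large in terms of $L$.

### Step 1: $N([1,A])=A+O_L(1)$

Using $\coth d+1/\sinh d=\coth(d/2)$, write
$$-Q(f)=\sum\frac{(f_{n+1}+f_n)^2}{\sinh d_n}+\sum P_nf_n^2,\qquad P_n=\frac\alpha n-\coth\frac{d_{n-1}}2-\coth\frac{d_n}2 .$$
The function $g(s)=s-2\coth(s/2)$ is increasing and vanishes at $s_*$. Since $d_{n-1}>d_n>\alpha/(n+1)$, we have $P_n>g(\alpha/(n+1))$. So $Q$ is negative definite on $[1,n_*-1]$.

On the rest of $[1,A]$ we have $P_n\ge-C_L\alpha^{-2/3}$ and $\sinh d_n\le\sinh d_{n-1}\le C$. If $f$ is supported on $m$ consecutive integers there, Cauchy–Schwarz gives
$$\sum(f_{n+1}+f_n)^2\ge m^{-2}\sum f_n^2.$$
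Hence $Q$ is negative definite on subintervals of length at most $c_L\alpha^{1/3}$. The remaining range is a union of $O_L(1)$ such intervals, and (10) gives the claim.

### Step 2: $N((B,\infty))=O_L(1)$

Using $\coth d-1/\sinh d=\tanh(d/2)$, write $Q(f)=\mathcal E-\sum U_nf_n^2$, where
$$\mathcal E=\sum\frac{(f_{n+1}-f_n)^2}{\sinh d_n},\qquad U_n=\frac\alpha n-\tanh\frac{d_{n-1}}2-\tanh\frac{d_n}2 .$$
From $d_{n-1}+d_n\ge2\alpha/n$ and $\tanh s\ge s-s^3/3$ we get $U_n\le\alpha^3/n^3$ for $n\ge2$. If $f$ is supported in $I\subset(B,\infty)$, then
$$f_n^2\le\mathcal E\sum_{j=B}^{n-1}\sinh d_j\le\frac{2\alpha n}B\,\mathcal E.$$
So $Q\ge0$ on $I$ whenever $\sum_{n\in I}2\alpha^4/(Bn^2)\le1$. The sum over all $n>B$ is $O(L^2)$, and each term is at most $1/2$. Thus $(B,\infty)$ splits into $O_L(1)$ such intervals, and (10) gives the claim.

### Step 3: the interval $(A,B]$

For $x\ge n_*/2$, both $F(x)=\sinh(\alpha/x)$ and $F(x)=\coth(\alpha/x)$ satisfy $|F^{(j)}(x)|\le Cx^{-j}F(x)$ for $j=1,2$. Also $d_n=\frac{\alpha}{n+1/2}(1+O(n^{-2}))$. Taylor's formula therefore gives, uniformly for $n\ge n_*$,
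$$\frac{\sqrt{\sinh\frac\alpha n\,\sinh\frac\alpha{n+1}}}{\sinh d_n}=1+O(n^{-2}),\qquad \frac{\coth d_{n-1}+\coth d_n}{2\coth(\alpha/n)}=1+O(n^{-2}).$$
Substitute $f_n=\sqrt{\sinh(\alpha/n)}\,y_n$. On $(A,B]$ we obtain $Q_-\le Q\le Q_+$, where
$$Q_\pm(y)=\sum q_n^\pm y_n^2-2\sum y_ny_{n+1},\qquad q_n^\pm=2D(\alpha/n)\pm C_0n^{-2},$$
and $C_0$ is absolute. Fix either sign and write $q_n=q_n^\pm$. We count the negative eigenvalues of this form.

*An approximate solution.* We have
$$D(s)=1-\sum_{j\ge2}\frac{(j-1)s^{2j}}{(2j)!},\qquad 1+D(s)=\cosh^2\frac s2\,\Big(2-s\tanh\frac s2\Big).$$
So $D$ decreases from $1$ to $-1$ on $[0,s_*]$. The function $1-D^2$ has a zero of order four at $0$ and a simple zero at $s_*$.

For $x>n_*$ put $\ell=x-n_*$, $\vartheta(x)=\arccos D(\alpha/x)$ and $\sigma=\sin\vartheta$. Since $s_*-\alpha/x=s_*\ell/x$, we have
$$\sigma=\frac{\alpha^2\ell^{1/2}}{x^{5/2}}\,G_0(\alpha/x),\qquad \vartheta'=\frac{\alpha D'(\alpha/x)}{x^2\sigma}=\frac\sigma\ell\,G_1(\alpha/x).\tag{11}$$
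Here $G_0>0$ and $G_1$ are smooth on $[0,s_*]$ and independent of $\alpha$. Consequently $(\log\sigma)^{(j)}$ and $\vartheta^{(j)}$ are $O(\ell^{-j})$ for $j=1,2$.

Let $\Phi(x)=\int_A^x\vartheta$ and $v_n=\sigma(n)^{-1/2}e^{i\Phi(n)}$. With all functions evaluated at $n$,
$$\frac{v_{n\pm1}}{v_n}=e^{\pm i\vartheta}\Big(1\mp\frac{\sigma'}{2\sigma}+\frac i2\vartheta'+O(\ell^{-2})\Big).$$
When these two expressions are added, the first-order terms cancel, because $\sigma'=\vartheta'\cos\vartheta$. Hence
$$v_{n+1}+v_{n-1}=\big(q_n+O(\ell^{-2})\big)v_n.\tag{12}$$

*An exact solution.* Put
$$\mathcal V_n=\begin{pmatrix}v_{n+1}&\bar v_{n+1}\\v_n&\bar v_n\end{pmatrix},\qquad T_n=\begin{pmatrix}q_n&-1\\1&0\end{pmatrix}.$$
By the mean value theorem, $|\det\mathcal V_n|=2\sigma(\xi)/\sqrt{\sigma(n)\sigma(n+1)}$ for some $\xi\in[n,n+1]$. This is bounded below by a positive absolute constant, so (12) gives
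$$\mathcal V_n^{-1}T_n\mathcal V_{n-1}=I+O(\ell^{-2}\sigma^{-1}).$$
By (11), with constants independent of $L$ and $\alpha$,
$$\sum_{A<n\le B}\frac1{\ell^2\sigma}\le C\sum_{A<n\le B}\big(\alpha^{1/2}\ell^{-5/2}+\alpha^{-2}\big)\le\frac CL .$$
Let $y$ solve $y_{n+1}+y_{n-1}=q_ny_n$ with $y_A=v_A$ and $y_{A+1}=v_{A+1}$. Multiplying the matrices above shows that $\mathcal V_n^{-1}(y_{n+1},y_n)^{\mathsf T}=(1,0)^{\mathsf T}+O(1/L)$ for $A\le n\le B$. We now fix $L$ so large that
$$|y_n/v_n-1|\le1/2\qquad(A\le n\le B+1).$$

*Counting sign changes.* The number $\varphi_n=\Phi(n)+\operatorname{Arg}(y_n/v_n)$ is an argument of $y_n$, and $|\varphi_n-\Phi(n)|\le\pi/6$. So the increments $\varphi_{n+1}-\varphi_n$ lie in $(-\pi/3,4\pi/3)$. The Wronskian $\operatorname{Im}(y_{n+1}\bar y_n)$ is constant and positive, so they in fact lie in $(0,\pi)$. Therefore the sequence
$$\operatorname{Im}y_{A+1},\dots,\operatorname{Im}y_{B+1}$$
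has $\Phi(B)/\pi+O(1)$ sign changes.

Since $\operatorname{Im}y_A=0$, this sequence is a positive multiple of $1,\Delta_1,\dots,\Delta_{B-A}$, where the $\Delta_j$ are the leading principal minors of $Q_\pm$. By Sturm's rule, its sign changes count the negative eigenvalues of $Q_\pm$. This holds for both signs, so
$$N((A,B])=\frac1\pi\int_A^B\vartheta(x)\,dx+O(1).$$

### Step 4: summation

By (11), $\pi-\vartheta=O(\alpha^{-1/3})$ on $(n_*,A]$, and $\vartheta=O(\alpha^2/x^2)$ on $[B,\infty)$. Hence $\int_{n_*}^A(\pi-\vartheta)$ and $\int_B^\infty\vartheta$ are both $O(1)$. Combining Steps 1–3 by (10), and substituting $s=\alpha/x$, we get
$$N(K_\alpha)=n_*+\frac1\pi\int_{n_*}^\infty\arccos D(\alpha/x)\,dx+O(1)=\varkappa\alpha+O(1).\qquad∎$$
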